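\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\Drc}{\mathbf{D}^{\mathrm{b}}_{\RR\text{-}\mathrm{c}}}
\newcommand{\ori}{\mathit{or}}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\msupp}{SS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\title{Characteristic cycles of real nearby cycle \\
sheaves via ramified base change}
\author{Claude}
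\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a real analytic submersion $f\colon X\longrightarrow(-\varepsilon,\varepsilon)$
and an $\RR$-constructible sheaf $F$ on $X$, Fernandes, Kudomi and Takeuchi
proved that the characteristic cycle of the real nearby cycle sheaf of $F$ is
the limit of the characteristic cycles of the restrictions of $F$ to the nearby
fibers. We give a short proof of their theorem. We show that after the
substitution $f=s^N$, with $N$ large and even, the nearby cycle sheaf and these
restrictions all become non-characteristic restrictions of a single sheaf.
The existence of the limit and its value then follow together from the inverse
image formula of Kashiwara and Schapira. The argument uses no Thom
stratification, no Morse function and no index theorem.
\end{abstract}

\section{Introduction}

The characteristic cycle of a constructible sheaf records its singularities as
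a Lagrangian cycle in the cotangent bundle. Kashiwara and Schapira described in
\cite[Chapter IX]{KS90} how it behaves under proper direct images and
non-characteristic inverse images. For other operations the answer usually
involves a limit of cycles. In the complex setting, such formulas for nearby
cycles go back to Sabbah \cite{Sab85} and Ginsburg \cite{Gin86} (see also
Maxim-Sch\"urmann \cite[Theorem 3.55]{MS21}). In the real setting, Schmid and
Vilonen treated open embeddings in \cite[Theorem 4.2]{SV96}, and Fu and McCrory
proved a specialization formula for the conormal cycles of constructible
functions in \cite[Theorem 3.7]{FM97}.

In this paper, we give a new proof of the main theorem of
Fernandes-Kudomi-Takeuchi \cite{FKT26}. Let
$f\colon X\longrightarrow(-\varepsilon,\varepsilon)$ be a real analytic
submersion and let $F\in\Drc(X)$. Write $X_a:=f^{-1}(a)$ and $F_a:=F|_{X_a}$.
The real nearby cycle sheaf of $F$ is
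\begin{equation}
\psi_f^{\RR}(F):=\bigl(\rsect_{\{f>0\}}F\bigr)|_{X_0}\quad\in\Drc(X_0).
\end{equation}
With limits of cycles understood as in \cite{SV96} and \cite{FKT26} (see
Section \ref{subsec-limit}), the result of \cite[Theorems 1.1 and 4.7]{FKT26}
reads as follows.

\begin{theorem}[see Theorem \ref{thm-limit}]\label{intro-limit}
Over each relatively compact open subset of $X_0$, the cycles $\CC(F_a)$ have a
limit as $a\to+0$, and
\begin{equation}
\CC(\psi_f^{\RR}(F))=\lim_{a\to+0}\CC(F_a).
\end{equation}
If $f$ is proper on $\supp F$, this holds over the whole of $X_0$.
\end{theorem}

The proof in \cite{FKT26} assembles the cycles $\CC(F_a)$ into a family by
means of a relative $\mu hom$ functor, and controls its limit by
stratifications satisfying Thom's condition $a_f$. It then compares the
multiplicities of the two sides using Morse functions, the microlocal index
theorem and the constancy of intersection numbers. The proof of the closely
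related formula in \cite{FM97} is shorter. It too starts from a Thom
stratification, and it identifies the limit by cutting with small balls and
applying Fu's uniqueness and Gauss-Bonnet theorems for conormal cycles. Thus
both proofs first construct the limit and then recognize it through Euler
characteristics.

We avoid both steps by changing the parameter. For an even integer $N>0$, set
\begin{equation}\label{eq-Y}
Y:=\{(z,s)\in X\times\RR\mid f(z)=s^N\},\qquad
G:=p^{-1}\rsect_{\{f>0\}}F,
\end{equation}
where $p\colon Y\longrightarrow X$ is the first projection. The second
projection $g\colon Y\longrightarrow\RR$ is a submersion. The restriction of
$G$ to $g^{-1}(s)$ is $F_{s^N}$ for $s\neq0$, and $\psi_f^{\RR}(F)$ for $s=0$.

\begin{theorem}[see Theorem \ref{thm-adapted}]\label{intro-adapted}
Over a neighborhood of any compact subset of $X_0$, and for all sufficiently
large even $N$, every fiber of $g$, including $g^{-1}(0)$, is
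non-characteristic for $G$.
\end{theorem}

So $s=0$ is an ordinary value of the new parameter, and Theorem
\ref{intro-limit} reduces to the non-characteristic inverse image formula of
\cite{KS90}. Theorem \ref{intro-adapted} in turn follows from one application
of the curve selection lemma and one distinguished triangle.

We are not aware of an earlier statement of Theorem \ref{intro-adapted}, but
its ideas have precedents. Lemma \ref{lem-loj} below is a conormal form of the
gradient inequality of {\L}ojasiewicz \cite{Loj65} (see Kurdyka-Parusi\'nski
\cite{KP94} for the subanalytic case). Its proof by a curve of minimizers, and
the use of such an inequality to reparameterize the values of a function, are
familiar from Kurdyka \cite{Kur98}. Daniilidis and Drusvyatskiy \cite{DD17}
applied the same device to one-parameter families of sets. There is also an
analogy with \'etale sheaves: over an absolutely integrally closed valuation
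ring, the direct image of a constructible complex from the generic fiber is
universally locally acyclic (see Hansen-Scholze \cite{HS23}). Our proof quotes
only the results of \cite{KS90} stated in Section \ref{sec-prelim}.

\section{Preliminary notions and results}\label{sec-prelim}

In this section, we state the results that we quote and fix the meaning of
limits. Sheaves have coefficients in a field $k$ of characteristic zero,
manifolds are real analytic, and $\pi$ denotes the projection of a cotangent
bundle. We follow the conventions of \cite{KS90}.

\subsection{Subanalytic sets and micro-supports}

Subanalytic sets are stable under Boolean operations, closures, analytic
inverse images, and images by analytic maps which are proper on their closures.
The curve selection lemma says that if $S$ is subanalytic and
$z\in\overline{S}$, there is an analytic curve $\gamma(u)$ $(|u|<1)$ with
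$\gamma(0)=z$ and $\gamma(u)\in S$ for $u>0$. See \cite[Section 8.2]{KS90}.

\begin{proposition}[{\cite[Proposition 8.4.1 and Theorem 8.4.2]{KS90}}]
\label{prop-SS}
For $F\in\Drc(X)$, the micro-support $\msupp(F)\subset T^\ast X$ is closed,
conic and subanalytic. It is contained in the union of the conormal bundles of
the strata of a subanalytic stratification of $X$.
\end{proposition}

We need the general estimate of micro-supports under open embeddings only for
half-spaces, and only in the following weak form.

\begin{proposition}[{\cite[Theorem 6.3.1 and Remark 6.2.8]{KS90}}]
\label{prop-open}
Let $V\subset\RR^n_x\times\RR_s$ be open, let
$j_\pm\colon V_\pm:=V\cap\{\pm s>0\}\longrightarrow V$ be the inclusions, and
let $K_\pm\in\Db(V_\pm)$. Then every point of $\msupp(\rmR j_{+\ast}K_+)$
(resp.\ $\msupp(j_{-!}K_-)$) is a limit of points
$(x_i,s_i;\xi_i,\sigma_i+\lambda_i)$, where $\lambda_i\geq0$ and
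$(x_i,s_i;\xi_i,\sigma_i)$ belongs to $\msupp(K_+)$ (resp.\ $\msupp(K_-)$).
\end{proposition}

Note that the sign of $\lambda_i$ is the same in the two cases. For example,
the micro-supports of $k_{[0,\infty)}$ and $k_{(-\infty,0)}$ both have the
fiber $\{\sigma\geq0\}$ at the origin.

\subsection{Characteristic cycles and their inverse images}

Let $A$ be a closed subanalytic subset of codimension $\geq d$ in a manifold
$M$, and let $L$ be a local system of rank one on $M$. The elements of
$H^d_A(M;L)$ are (twisted) subanalytic cycles of codimension $d$. Such a cycle
is determined by its multiplicities, which are locally constant, at the points
where $A$ is a submanifold of codimension $d$ (see \cite[Section 9.2]{KS90}).
As usual, we identify a cycle with its image under an enlargement of $A$. The
characteristic cycle of $G\in\Drc(Y)$ is a cycle
\begin{equation}
\CC(G)\in H^{\dim Y}_{\msupp(G)}(T^\ast Y;\pi^{-1}\ori_Y).
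\end{equation}
For hypersurfaces, the non-characteristic inverse image formula is the
following statement.

\begin{proposition}[{\cite[Propositions 8.3.11, 9.3.2 (ii) and 9.4.3]{KS90}}]
\label{prop-inverse}
Let $\dim Y=n+1$ and $G\in\Drc(Y)$. Let $H\subset Y$ be a smooth hypersurface
which is non-characteristic for $G$, i.e.\ $\msupp(G)\cap T^\ast_HY$ lies in
the zero section. Let $\rho\colon T^\ast Y|_H\longrightarrow T^\ast H$ be the
natural map and set $\Lambda:=\msupp(G)\cap T^\ast Y|_H$. Then $\rho(\Lambda)$
is closed, conic, subanalytic and isotropic, hence of dimension $\leq n$, and
$\CC(G|_H)$ is the image of $\CC(G)$ under
\begin{align*}
H^{n+1}_{\msupp(G)}(T^\ast Y;\pi^{-1}\ori_Y)
&\longrightarrow H^{n+1}_{\Lambda}(T^\ast Y|_H;\pi^{-1}\ori_Y)\\
&\longrightarrow H^{n}_{\rho(\Lambda)}(T^\ast H;\pi^{-1}\ori_H).
\end{align*}
Here the first arrow is the restriction and the second is the integration along
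the fibers of $\rho$.
\end{proposition}

In the second arrow, a local equation of $H$ serves both to orient the fibers
of $\rho$ and to identify $\ori_Y|_H$ with $\ori_H$. The sign convention
involved is fixed once and for all.

\subsection{Families of cycles and their limits}\label{subsec-limit}

We recall the limits of \cite[Section 3]{SV96}, in the form used in
\cite[Section 2.2]{FKT26}. Let $f\colon X\longrightarrow\RR$ be a submersion
with $\dim X=n+1$, and let
\begin{equation}
E=E^f:=T^\ast X/\RR\,\rmd f=(\Ker\rmd f)^\ast
\end{equation}
be its relative cotangent bundle. Let $L=L^f$ be the pull-back to $E$ of the
orientation sheaf of the vector bundle $\Ker\rmd f$. For $J\subset\RR$ we write
$E_J$ for the part of $E$ over $f^{-1}(J)$. Thus $E_a=T^\ast X_a$ and
$L|_{E_a}=\pi^{-1}\ori_{X_a}$.

\begin{definition}\label{def-family}
A family of cycles over an interval $J\subset\RR$ is a class
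$C\in H^n_{A\cap E_J}(E_J;L)$, where $A$ is a closed subanalytic subset of $E$
such that $A_a:=A\cap E_a$ has dimension $\leq n$ for every $a\in\RR$. Its
member at $a\in J$ is its restriction
$C_a\in H^n_{A_a}(T^\ast X_a;\pi^{-1}\ori_{X_a})$.
\end{definition}

Now take $I:=(0,\infty)$ and $J:=[0,\infty)$. Then $E_J$ is a manifold with
boundary whose interior is $E_I$, so $L|_{E_J}$ is the derived direct image of
$L|_{E_I}$. Hence the restriction
\begin{equation}
H^n_{A\cap E_J}(E_J;L)\longrightarrow H^n_{A\cap E_I}(E_I;L)
\end{equation}
is bijective: a family $C$ over $I$ extends uniquely to $J$. By definition,
$\lim_{a\to+0}C_a$ is the member at $0$ of this extension. The construction
commutes with restriction to open subsets of $X$. The next lemma shows that the
limit depends only on the cycles $C_a$, and not on the way in which they were
assembled into a family.

\begin{lemma}\label{lem-unique}
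A family over $I$ is determined by its members.
\end{lemma}

\begin{proof}
By taking differences, it suffices to show that a family $C\neq0$ has a
non-zero member. There is a non-empty open subset of $A\cap E_I$ which is a
manifold of dimension $n+1$ and on which $C$ has non-zero multiplicity. Since
$\dim A_a\leq n$ for all $a$, the function induced by $f$ on this manifold has
a regular point. The hypersurface $E_a$ through this point is transversal to
$A$ there, so $C_a$ has the same multiplicity as $C$ up to sign.
\end{proof}

\section{Families of characteristic cycles in the non-characteristic case}
\label{sec-family}

In this section, we apply Proposition \ref{prop-inverse} to all the fibers of a
submersion $g\colon Y\longrightarrow\RR$ at once. Let $\dim Y=n+1$ and
$Y_s:=g^{-1}(s)$. We borrow a term from \cite[Definition 3.2]{FKT26}.

\begin{definition}
An object $G\in\Drc(Y)$ is adapted to $g$ if every fiber $Y_s$ is
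non-characteristic for $G$, i.e.\ if $\pm\rmd g(y)\notin\msupp(G)$ for all
$y\in Y$.
\end{definition}

A family as in the next proposition is constructed in
\cite[Theorem 3.8]{FKT26} with the relative $\mu hom$ functor. We obtain it by
pushing forward the usual characteristic cycle.

\begin{proposition}\label{prop-family}
If $G\in\Drc(Y)$ is adapted to $g$, there is a family of cycles $C$ over $\RR$
in $E^g$ such that $C_s=\CC(G|_{Y_s})$ for every $s\in\RR$.
\end{proposition}

\begin{proof}
Let $\beta\colon T^\ast Y\longrightarrow E^g$ be the quotient map. The closed
conic set $\msupp(G)$ meets $\Ker\beta=\RR\,\rmd g$ only in the zero section,
so $\beta$ is proper on it. Hence $A:=\beta(\msupp(G))$ is closed and
subanalytic. The form $\rmd g$ orients the fibers of $\beta$ and identifies
$\pi^{-1}\ori_Y$ with $\beta^{-1}L^g$. Let $C$ be the image of $\CC(G)$ under
the integration along these fibers,
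\begin{equation}
H^{n+1}_{\msupp(G)}(T^\ast Y;\pi^{-1}\ori_Y)\longrightarrow H^n_A(E^g;L^g).
\end{equation}
Over $E^g_s=T^\ast Y_s$, the map $\beta$ is the map $\rho$ of Proposition
\ref{prop-inverse} for $H=Y_s$. In particular $\dim A_s\leq n$. Since
integration along fibers commutes with base change, $C_s$ is obtained by
restricting $\CC(G)$ to $T^\ast Y|_{Y_s}$ and integrating along the fibers of
$\rho$. By the same proposition, it equals $\CC(G|_{Y_s})$.
\end{proof}

\section{Real nearby cycle sheaves and ramified base change}\label{sec-main}

In this section, we prove the two theorems of the introduction. Let
$f\colon X\longrightarrow(-\varepsilon,\varepsilon)$ be a submersion with
$\dim X=n+1$, and let $F\in\Drc(X)$. Around a given point of $X_0$, choose
coordinates $(x,t)\in\RR^n\times\RR$ centered at it such that $f=t$, and denote
by $(x,t;\xi,\tau)$ the associated coordinates of $T^\ast X$. We first bound
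the rate at which $\msupp(F)$ can approach the directions $\pm\rmd t$.

\begin{lemma}\label{lem-loj}
There exist an integer $m\geq1$ and constants $c\geq1$ and $0<\delta\leq1$ such
that
\begin{equation}\label{eq-loj}
t^{1-1/m}\,|\tau|\leq c\,|\xi|
\end{equation}
for all $(x,t;\xi,\tau)\in\msupp(F)$ with $|x|<\delta$ and $0<t<\delta$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that $|\tau|=1$, and then \eqref{eq-loj} is
automatic if $|\xi|>1$. So, for a fixed small $b>0$, it is enough to consider
the points of the compact subanalytic set
\begin{equation}
S:=\msupp(F)\cap\{|x|\leq b,\ 0\leq t\leq b,\ |\xi|\leq1,\ |\tau|=1\}.
\end{equation}
Let $S'$ consist of the points of $S\cap\{t>0\}$ which minimize $|\xi|$ among
the points of $S$ with the same value of $t$. It is subanalytic, because it is
obtained from $S\cap\{t>0\}$ by removing the first projection of the relatively
compact subanalytic set $\{t_1=t_2,\ |\xi_1|>|\xi_2|\}\subset S\times S$. By
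compactness, every positive value of $t$ on $S$ is also taken on $S'$.

If $\overline{S'}$ does not meet $\{t=0\}$, then $S$ has no point with
$0<t<\delta$ for small $\delta$, and we are done. Otherwise the curve selection
lemma gives an analytic curve $(x(u),t(u);\xi(u),\tau(u))$ with $t(0)=0$ which
lies in $S'$ for $u>0$. By subanalyticity, for small $u>0$ its base point stays
in one stratum of the stratification in Proposition \ref{prop-SS}. The covector
is conormal to this stratum, so
\begin{equation}
\langle\xi(u),x'(u)\rangle+\tau(u)\,t'(u)=0.
\end{equation}
Let $m$ be the order of vanishing of $t(u)$ at $u=0$. Both $t(u)^{1-1/m}$ and
$t'(u)$ are comparable to $u^{m-1}$, and $x'(u)$ is bounded near $0$. Hence
there are constants $c_1,c\geq1$ such that
\begin{equation}
t(u)^{1-1/m}\leq c_1|t'(u)|=c_1|\langle\xi(u),x'(u)\rangle|\leq c\,|\xi(u)|
\end{equation}
for small $u>0$. Since $t(u)$ takes every small positive value and $|\xi(u)|$
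is the minimum of $|\xi|$ on $S\cap\{t=t(u)\}$, this proves \eqref{eq-loj}.
\end{proof}

For an even integer $N>0$, define $Y$, $G$, $p$ and $g$ as in \eqref{eq-Y}.
Since $f$ is a submersion, $Y$ is a manifold. Over the above chart it has
coordinates $(x,s)$, in which
\begin{equation}
p(x,s)=(x,s^N),\qquad g(x,s)=s.
\end{equation}
The map $p$ is proper. It induces a homeomorphism of $\{g\geq0\}$ onto
$\{f\geq0\}$ and analytic isomorphisms $Y_s\simeq X_{s^N}$. The object $G$ is
$\RR$-constructible (see \cite[Section 8.4]{KS90}), and by its definition
\begin{equation}\label{eq-fibers}
G|_{Y_s}\simeq
\begin{cases}
F_{s^N} & (s\neq0),\\
\psi_f^{\RR}(F) & (s=0).
\end{cases}
\end{equation}

\begin{theorem}\label{thm-adapted}
Every compact subset $Z\subset X_0$ has an open neighborhood $W$ in $X$ such
that, for all sufficiently large even $N$, the object $G$ is adapted to $g$ on
$p^{-1}(W)$.
\end{theorem}

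\begin{proof}
Being adapted is a pointwise condition, so by compactness we may assume that
$Z$ is a point. Take $m$, $c$ and $\delta$ as in Lemma \ref{lem-loj}, set
$W:=\{|x|<\delta,\ |t|<\delta\}$, and let $N\geq m$ be even. We work on
$V:=p^{-1}(W)$, with the notation of Proposition \ref{prop-open}. It suffices
to show that
\begin{equation}\label{eq-cone}
|\sigma|\leq Nc\,|\xi|\qquad\text{for all }(x,s;\xi,\sigma)\in\msupp(G).
\end{equation}

On $\{s\neq0\}$, the map $p$ is a local diffeomorphism and $G\simeq p^{-1}F$.
So there we have $\sigma=Ns^{N-1}\tau$ with $(x,t;\xi,\tau)\in\msupp(F)$ and
$t=s^N\in(0,\delta)$. Lemma \ref{lem-loj} gives
\begin{equation}
|\sigma|=N\,t^{1-1/N}|\tau|\leq N\,t^{1-1/m}|\tau|\leq Nc\,|\xi|.
\end{equation}
Thus \eqref{eq-cone} holds for $K_\pm:=G|_{V_\pm}$.

The restriction of $\rsect_{\{t>0\}}F$ to $\{t\geq0\}$ is the derived direct
image of $F|_{\{t>0\}}$. As $p$ is a homeomorphism of $\{s\geq0\}$ onto
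$\{t\geq0\}$ which carries $\{s>0\}$ onto $\{t>0\}$, it follows that
$G_{\{s\geq0\}}\simeq\rmR j_{+\ast}K_+$. Hence we have a distinguished triangle
\begin{equation}
j_{-!}K_-\longrightarrow G\longrightarrow\rmR j_{+\ast}K_+
\overset{+1}{\longrightarrow}.
\end{equation}
The closed set $\{\sigma\geq-Nc|\xi|\}$ contains $\msupp(K_\pm)$ and is stable
under increasing $\sigma$. By Proposition \ref{prop-open}, it contains the
micro-supports of both outer terms of the triangle, and therefore $\msupp(G)$.
Finally, since $N$ is even, $p$ and hence $G$ are invariant under
$s\longmapsto-s$. So $\msupp(G)$ also lies in $\{\sigma\leq Nc|\xi|\}$, which
proves \eqref{eq-cone}.
\end{proof}

\begin{theorem}\label{thm-limit}
Every compact subset $Z\subset X_0$ has an open neighborhood $W$ in $X$ such
that, after replacing $X$ by $W$, the cycles $\CC(F_a)$ $(a>0)$ are the members
of a unique family, and
\begin{equation}\label{eq-limit}
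\CC(\psi_f^{\RR}(F))=\lim_{a\to+0}\CC(F_a).
\end{equation}
If $f$ is proper on $\supp F$, one can take $W=\{|f|<\eta\}$ for some $\eta>0$.
\end{theorem}

\begin{proof}
Take $W$ and $N$ as in Theorem \ref{thm-adapted} and replace $X$ by $W$.
Proposition \ref{prop-family} gives a family in $E^g$ with members
$\CC(G|_{Y_s})$ $(s\in\RR)$. The identifications
$T^\ast Y_s\simeq T^\ast X_{s^N}$ define a proper analytic map
\begin{equation}
q\colon E^g\longrightarrow E^f,\qquad(x,s;\xi)\longmapsto(x,s^N;\xi),
\end{equation}
with $q^{-1}L^f\simeq L^g$. It restricts to a homeomorphism of
$E^g_{[0,\infty)}$ onto $E^f_{[0,\infty)}$, and it sends closed subanalytic
sets to closed subanalytic sets. So it transports the part $s\geq0$ of our
family to a family over $[0,\infty)$ in $E^f$. By \eqref{eq-fibers}, the member
of the latter is $\CC(F_a)$ at $a>0$ and $\CC(\psi_f^{\RR}(F))$ at $a=0$. By
the definition of the limit, this is \eqref{eq-limit}. The uniqueness is Lemma
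\ref{lem-unique}.

If $f$ is proper on $\supp F$, apply Theorem \ref{thm-adapted} to
$Z=X_0\cap\supp F$ and enlarge $W$ by the open set $X\setminus\supp F$, over
which $G$ vanishes. By properness $W$ then contains $\{|f|<\eta\}$ for some
$\eta>0$, and the same argument applies to this set.
\end{proof}

Taking for $Z$ the closure of a relatively compact open subset of $X_0$, we
obtain Theorem \ref{intro-limit}.

\begin{remark}
By Proposition \ref{prop-inverse}, our family is supported on a closed
subanalytic set all of whose fibers, including the one at $a=0$, are conic and
isotropic. It is therefore a family of Lagrangian cycles in the sense of
\cite{FKT26}. In \cite{FKT26} and \cite{FM97}, this control of the special
fiber is obtained from Thom's condition. Moreover, by Lemma \ref{lem-unique},
the family agrees over $a>0$ with any other family whose members are the cycles
$\CC(F_a)$, such as the relative characteristic cycle used in \cite{FKT26}.
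\end{remark}

\begin{example}
Let $X=\RR_x\times(-\varepsilon,\varepsilon)$, $f=t$ and $F=k_{\{t=x^2\}}$. On
$\msupp(F)$ we have $\xi=-2x\tau$, so that $t^{1/2}|\tau|=|\xi|/2$ and we can
take $N=m=2$. The sheaf $\rsect_{\{t>0\}}F$ is the direct sum of the constant
sheaves on the two closed halves of the parabola. Hence
\begin{equation}
G\simeq k_{\{x=|s|\}}\oplus k_{\{x=-|s|\}}.
\end{equation}
The points $x=\pm\sqrt{t}$ collide with unbounded speed in the parameter $t$,
but with bounded speed in the parameter $s$, and this is what \eqref{eq-cone}
expresses. The family of Proposition \ref{prop-family} has the members
$[T^\ast_{\{s\}}\RR]+[T^\ast_{\{-s\}}\RR]$. At $s=0$ we find
$2[T^\ast_{\{0\}}\RR]$, the characteristic cycle of
$\psi_f^{\RR}(F)\simeq k_{\{0\}}^{\oplus2}$.
\end{example}

\end{document}
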